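\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathrm{N}^1}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Knum}{K_0^{\mathrm{num}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Exceptional collections of arbitrary rank]{Exceptional collections of arbitrary rank, and the canonical class of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

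\begin{abstract}
We determine which smooth projective surfaces $S$, over any field, carry a numerically exceptional collection of maximal length. Nothing is assumed about the ranks of the objects, about $\chi(O_S)$, or about $K_S^2$. In Picard rank $\rho\geq 4$ the conditions are that $\chi(O_S)$ is odd, the N\'eron--Severi lattice is unimodular, $K_S$ is primitive, and $K_S^2\leq 10-\rho$. In Vial's criterion for line bundles the last condition is an equality. We show that the equality can fail even for genuine exceptional collections, by constructing four exceptional bundles on a Dolgachev surface of Picard rank two over $\Q$. This answers a question of Perling.
\end{abstract}

\maketitle

\section*{Introduction}

The Riemann--Roch formula severely restricts the surfaces that can carry an exceptional collection of maximal length. Building on the toric systems of Hille and Perling \cite{hp}, Vial \cite{vial} turned these restrictions into an exact numerical criterion for collections of rank one objects. By work of Perling \cite{perling} and Kuznetsov \cite{kuz}, the same criterion governs objects of any rank, provided that one knows in advance that $K_S^2=10-\rho$, where $\rho$ is the Picard rank.

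This paper has two aims. The first is to give a criterion that holds for every surface and for objects of every rank (Theorem \ref{T:main}). The second is to show that the new cases matter for derived categories and not only for Grothendieck groups (Theorem \ref{T:example}). Together these results give the complete list of N\'eron--Severi lattices and canonical classes of surfaces with an exceptional collection of maximal length (Corollary \ref{C:list}).

\subsection*{Exceptional collections and objects of rank one}
A \emph{surface} is smooth, projective and geometrically connected over a field $k$. A sequence $(E_i)$ in $D^b(S)$ is an \emph{exceptional collection} if $\Ext^\bullet(E_i,E_i)=k$ and $\Ext^\bullet(E_j,E_i)=0$ for $j>i$. It is \emph{numerically exceptional} if the Euler pairing satisfies $\chi(E_i,E_i)=1$ and $\chi(E_j,E_i)=0$ for $j>i$. It has \emph{maximal length} if it has $\rho+2$ members, this being the rank of $\Knum(S)=K_0(S)/\ker\chi$.

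Vial's theorem \cite[Theorem 3.1]{vial} concerns surfaces with $\chi(O_S)=1$. It says that a numerically exceptional collection of maximal length made of rank one objects exists exactly when the following three conditions hold: $\N(S)$ is unimodular; $K_S^2=10-\rho$; and $K_S$ has divisibility $3$ if $\rho=1$, divisibility $2$ if $\N(S)$ is the hyperbolic plane, and is primitive otherwise. Perling \cite{perling} showed that if $\chi(O_S)=1$ and $K_S^2=10-\rho$, then every numerically exceptional collection of maximal length mutates to one made of rank one objects. In his introduction he leaves open whether the hypothesis on $K_S^2$ can be removed. Kuznetsov \cite{kuz} extended both results to surface-like pseudolattices, still under that hypothesis, which he calls zero defect. Krah \cite{krah} studied mutations in the same setting.

\subsection*{Surfaces with $K_S^2\neq 10-\rho$}
Perling's question has a negative answer, even for genuine exceptional collections of vector bundles.

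\begin{thmintro}[Theorem \ref{T:example}]
There is a surface $S$ over $\Q$, with $p_g=q=0$, $\rho=2$ and $K_S^2=0$, that has an exceptional collection of maximal length made of vector bundles of ranks $1,2,3,1$. It has no numerically exceptional collection of maximal length made of rank one objects, and $S_{\overline\Q}$ has no numerically exceptional collection of maximal length at all.
\end{thmintro}

By contrast, rank one collections on surfaces with $p_g=q=0$ keep their maximal length under field extension \cite[Theorem 3.3]{vial}. Geometrically, $S$ is a Dolgachev surface of type $(5,5)$. Collections of line bundles on Dolgachev surfaces of type $(2,3)$ were obtained by Cho and Lee \cite{cl} through degenerations. Our construction uses the tautological bundles on $\Gr(2,5)$ instead.

Vial also proved that a geometrically rational surface over a perfect field with a numerically exceptional collection of maximal length is rational, if either the surface is minimal or the objects have rank one \cite[Theorem 3.7]{vial}. (For recent progress on \emph{full} collections of line bundles, see Lin and Zhang \cite{lz}.) When both hypotheses are dropped, exactly one family of exceptions appears.

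\begin{thmintro}[Theorem \ref{T:rational}]
A geometrically rational surface has a numerically exceptional collection of maximal length if and only if it arises either from $\PP^2$ or a Hirzebruch surface by blowing up rational points, or from a del Pezzo surface of degree $1$ and Picard rank $1$ by blowing up at least two rational points.
\end{thmintro}

\subsection*{The general criterion}
Our main result is the following.

\begin{thmintro}[Main Theorem \ref{T:main}]
A surface $S$ over a field has a numerically exceptional collection of maximal length if and only if $\chi(O_S)$ is odd, $\N(S)$ is unimodular, and one of the following holds:
\begin{itemize}
\item $\rho=1$ and $K_S^2=9$;
\item $\rho=2$, and either $K_S^2=8$, or $K_S=3D$ with $D$ primitive and $D^2=0$;
\item $\rho=3$, and $x^2+(3y-2)^2=(9-K_S^2)\,y^2$ has a solution in integers;
\item $\rho\geq4$, $K_S$ is primitive, and $K_S^2\leq 10-\rho$.
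\end{itemize}
In that case the objects can be chosen of rank one if and only if $K_S^2=10-\rho$.
\end{thmintro}

The proof starts from the reduction theorem of Perling and Kuznetsov, which puts $K_S$ in a normal form. Deciding which surfaces admit that normal form uses minimal models, Gauss's theorem on sums of three squares, and Nikulin's theory of discriminant forms. The lattice theory is collected in the appendix.

\subsection*{Notations}
We write $\N(S)$ for $\operatorname{Pic}(S)$ modulo numerical equivalence. It is a lattice of signature $(1,\rho-1)$ in which $K=K_S$ is characteristic, that is, $K\cdot D\equiv D^2 \pmod 2$ for all $D$. The hyperbolic plane is denoted $U$. We set
\[ d=d(S):=\tfrac18\,(10-\rho-K_S^2), \]
so that Kuznetsov's defect is $-8d$. If $\N(S)$ is unimodular, then $d$ is an integer, since the norm of a characteristic vector is congruent to the signature modulo $8$ \cite[Lemma II.5.2]{mh}. Blown-up points may be infinitely near. Statements of papers available on arXiv are numbered as they are there.

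\section{Numerically exceptional collections of arbitrary rank}

\subsection{The Euler pairing of a surface}
Let $v,v'\in\Knum(S)$ have ranks $r,r'$ and first Chern classes $c,c'\in\N(S)$. The Riemann--Roch formula can be written
\begin{equation}\label{E:RR}
\chi(v,v')=r\chi(v')+r'\chi(v)-rr'\chi(O_S)-c\cdot c'+r'K\cdot c .
\end{equation}
The classes of a numerically exceptional collection of maximal length have Gram determinant $1$, so they form a basis of $\Knum(S)$. We call it an \emph{exceptional basis}. Since every class is represented by an object of $D^b(S)$, our problem is the existence of an exceptional basis.

\begin{lem}\label{L:necessary}
If $\Knum(S)$ has an exceptional basis, then
\begin{equation}\label{E:star}
\N(S)\text{ is unimodular and }\chi(O_S)\text{ is odd.}\tag{$*$}
\end{equation}
\end{lem}

\begin{proof}
For unimodularity we adapt an argument of Kuznetsov recorded in \cite[Remark 2.4]{vial}. Let $p$ be the class of a zero-cycle of least positive degree $\iota$, and let $D_1,\dots,D_\rho$ be a basis of $\N(S)$. The filtration by codimension of support shows that $[O_S]$, the classes $[O_S(D_i)]-[O_S]$, and $p$ generate $\Knum(S)$. We have $\chi(p,v)=\chi(v,p)=\iota r$. By \eqref{E:RR}, the Gram determinant of these generators is therefore $\pm\iota^2\det(D_i\cdot D_j)$. It equals $1$, so $\N(S)$ is unimodular.

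Some member $v$ of the exceptional basis has odd rank, and \eqref{E:RR} then gives $1=\chi(v,v)\equiv\chi(O_S)\pmod 2$.
\end{proof}

Assume \eqref{E:star} for the rest of this section. Two divisors have intersection number $1$, so $\iota=1$. Put $m:=\chi(v)-\frac12(\chi(O_S)+1)r$. Then $v\mapsto(r,c,m)$ identifies $\Knum(S)$ with $\Z\oplus\N(S)\oplus\Z$, and \eqref{E:RR} becomes
\begin{equation}\label{E:RR2}
\chi(v,v')=rr'+rm'+r'm-c\cdot c'+r'K\cdot c .
\end{equation}
Note that $\chi(O_S)$ no longer appears. The rank one classes with $\chi(v,v)=1$ are the classes $\ell(a):=(1,a,\frac12(a^2-K\cdot a))$, for $a\in\N(S)$. For $z=(0,e,m)$ and $z'=(0,e',m')$ we have
\begin{equation}\label{E:pairings}
\begin{gathered}
\chi(\ell(b),\ell(a))=1+\tfrac12\big((b-a)^2+K\cdot(b-a)\big),\\
\chi(\ell(a),z)=m-a\cdot e,\qquad \chi(z,z')=-e\cdot e'.
\end{gathered}
\end{equation}
Suppose that $(\ell(a_0),\dots,\ell(a_s))$ is numerically exceptional, and put $D_j:=a_j-a_{j-1}$. As in \cite{hp} and \cite[Proposition 2.1]{vial}, the first formula in \eqref{E:pairings} yields
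\begin{equation}\label{E:chain}
K\cdot D_j=-2-D_j^2,\qquad D_j\cdot D_{j+1}=1,\qquad D_i\cdot D_j=0\ \text{ if }|i-j|\geq2 .
\end{equation}

\subsection{Consequence for the canonical class}
The next theorem is Perling's reduction algorithm \cite{perling}, in the generality established by Kuznetsov.

\begin{thm}[{\cite[Theorem 5.8]{kuz}}]\label{T:PK}
Let $G$ be a free abelian group of finite rank with a non-degenerate integral bilinear form $\chi$. Let $p\in G$ be primitive, with $\chi(p,p)=0$ and $\chi(p,-)=\chi(-,p)=:\rk$, and suppose that $\chi$ is symmetric on $p^\perp$. Suppose also that the lattice $(p^\perp/p,-\chi)$ has signature $(1,\operatorname{rank}G-3)$ and contains a characteristic vector $K$ such that
\[ \chi(v,v')-\chi(v',v)=K\cdot\big(\rk(v')\,v-\rk(v)\,v'\big). \]
Then mutations and sign changes turn any exceptional basis of $G$ into one in which three or four members have rank $1$ and all others have rank $0$.
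\end{thm}

By \eqref{E:RR2}, this applies to $\Knum(S)$ with $p=(0,0,1)$.

\begin{defn}
Let $K$ be a characteristic vector in a lattice $N$ of rank $\rho$. The pair $(N,K)$ is of \emph{quadric type} if $N$ has a basis $f,f'$ with $f^2=f'^2=0$, $f\cdot f'=1$ and $K=-2f-2f'$. It is of \emph{plane type} if $N$ has an orthogonal basis $h,e_1,\dots,e_{\rho-1}$ with $h^2=1$, $e_i^2=-1$ and $K\cdot h=-3$.
\end{defn}

In quadric type $d=0$. In plane type, after changing the signs of some $e_i$, we have
\begin{equation}\label{E:plane}
K=-3h+\sum w_ie_i\quad\text{with } w_i>0\text{ odd},\qquad 8d=\sum(w_i^2-1)\geq0 .
\end{equation}
The following proposition makes Kuznetsov's contraction procedure explicit. For $\rho=2$ the corresponding Gram matrices were found by de Thanhoffer de V\"olcsey and Van den Bergh \cite{dtv}.

\begin{prop}\label{P:normal}
Assume \eqref{E:star}. Then $\Knum(S)$ has an exceptional basis if and only if $(\N(S),K)$ is of plane or quadric type. In that case there is an exceptional basis of rank one classes if and only if $d=0$.
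\end{prop}

\begin{proof}
By \eqref{E:pairings}, the sequences
\[ \big(\ell(0),\ell(f),\ell(f'),\ell(f+f')\big)\quad\text{and}\quad\big((0,e_1,0),\dots,(0,e_{\rho-1},0),\ell(0),\ell(h),\ell(2h)\big) \]
are exceptional bases in quadric type and in plane type respectively. In plane type with $d=0$ all $w_i$ equal $1$, and $(\ell(0),\ell(e_1),\dots,\ell(e_{\rho-1}),\ell(h),\ell(2h))$ is an exceptional basis too. Conversely, an exceptional basis of rank one classes forces $d=0$, by \eqref{E:chain} and Proposition \ref{P:vial}(i).

Now suppose that an exceptional basis exists, and choose it as in Theorem \ref{T:PK}. If $z$ has rank $0$, the mutation $(v,z)\mapsto(z,v-\chi(v,z)z)$ moves $z$ to the left without changing ranks. So we may take the basis to be
\[ (z_1,\dots,z_t,\ell(a_0),\dots,\ell(a_s)),\qquad z_i=(0,e_i,m_i),\quad s\in\{2,3\}. \]
By \eqref{E:pairings} we have $e_i\cdot e_j=-\delta_{ij}$, and $a_j\cdot e_i=m_i$ for all $j$. Hence $\N(S)=N_0\oplus\bigoplus\Z e_i$, where $N_0$ is unimodular of signature $(1,s-2)$ and contains $D_1,\dots,D_s$. Let $K_0$ be the component of $K$ in $N_0$. Proposition \ref{P:vial}(i) gives $K_0^2=11-s$. By Lemma \ref{L:small}, $(N_0,K_0)$ is of plane or quadric type.

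This finishes the proof unless $(N_0,K_0)$ is of quadric type and $t>0$. In that case let $w:=-K\cdot e_1$, which is odd, and put
\[ h:=f'+\tfrac12(w^2+1)f-we_1 . \]
Then $h^2=1$ and $K\cdot h=-3$. By Lemma \ref{L:small}, the summand $N_0\oplus\Z e_1$ is of plane type, and so is $\N(S)$.
\end{proof}

\section{Surfaces with a numerically exceptional collection of maximal length}

\subsection{Main theorem}

\begin{thm}\label{T:main}
For a surface $S$ over a field $k$, the following are equivalent.
\begin{enumerate}[(i)]
\item $S$ has a numerically exceptional collection of maximal length.
\item $\chi(O_S)$ is odd, $\N(S)$ is unimodular, and one of the following holds:
\begin{itemize}
\item $\rho=1$ and $K_S^2=9$;
\item $\rho=2$, and either $K_S^2=8$, or $K_S=3D$ with $D$ primitive and $D^2=0$;
\item $\rho=3$, and there are integers $x,y$ with
\begin{equation}\label{E:pell} x^2+(3y-2)^2=(9-K_S^2)\,y^2; \end{equation}
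\item $\rho\geq4$, $K_S$ is primitive, and $K_S^2\leq10-\rho$.
\end{itemize}
\end{enumerate}
When they hold, the collection can be chosen to consist of rank one objects if and only if $K_S^2=10-\rho$.
\end{thm}

We first describe the minimal models of surfaces with unimodular N\'eron--Severi lattice. This extends \cite[Lemma 3.8 and proof of Theorem 3.7]{vial}.

\begin{prop}\label{P:mmp}
Assume that $\N(S)$ is unimodular. Then $S$ is obtained by blowing up rational points from a surface $\Sigma$ such that $\N(\Sigma)$ is unimodular, $d(\Sigma)=d(S)$, and one of the following holds.
\begin{enumerate}[(a)]
\item $K_\Sigma$ is nef, and $d\leq1$.
\item $\Sigma$ is a del Pezzo surface of Picard rank $1$, and $d\leq 1$.
\item $\Sigma$ is a $\PP^1$-bundle over a curve of genus $d$, and $\chi(O_S)=1-d$. The class $f$ of a geometric fiber is a primitive element of $\N(\Sigma)$, with $f^2=0$ and $K_\Sigma\cdot f=-2$.
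\end{enumerate}
\end{prop}

\begin{proof}
We use Mori's theorem over an arbitrary field \cite[Theorem 2.7]{mori}, \cite[Theorem III.2.2]{kollar}. A surface whose canonical class is not nef is the blow-up of a smooth surface at a closed point, or a del Pezzo surface of Picard rank $1$, or a conic bundle of Picard rank $2$ over a smooth curve.

Blowing up a point of degree $n$ adds an orthogonal summand $\langle -n\rangle$ to $\N$. Unimodularity forces $n=1$, and then $d$ is unchanged. We thus reach a surface $\Sigma$ that has nef canonical class, is del Pezzo of Picard rank $1$, or is a conic bundle of Picard rank $2$. In the first two cases $K_\Sigma^2\geq0$, so $d\leq1$.

In the third case let $F\in\N(\Sigma)\otimes\Q$ be the class of a geometric fiber, and let $f=\lambda F$, with $\lambda>0$, be primitive in $\N(\Sigma)$. Since $f^2=0$, the integer $K_\Sigma\cdot f=-2\lambda$ is even, so $\lambda\in\Z$. Unimodularity gives a divisor $D$ with $D\cdot f=1$. As $D\cdot F\in\Z$, we get $\lambda=1$.

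A singular geometric fiber would be a union of two $(-1)$-curves. The classes $K_\Sigma$ and $F$ span $\N(\Sigma)\otimes\Q$, and each has the same degree on both curves. So $D$ would have degree $\frac12$ on each, which is impossible. Hence $\Sigma$ is a $\PP^1$-bundle, with $D$ of relative degree $1$. If the base has genus $g$, then $K_\Sigma^2=8(1-g)$ and $\chi(O_\Sigma)=1-g$, so $d=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:necessary} we may assume \eqref{E:star}. Proposition \ref{P:normal} gives the last assertion. It also reduces the theorem to showing that $(\N(S),K)$ is of plane or quadric type exactly in the listed cases. For $\rho=1$ this is clear.

\medskip
$\bullet$ $\rho=2$. If $K^2=8$, apply Lemma \ref{L:small}. If $K=3D$ with $D$ primitive and isotropic, then $K\notin2\N(S)$. So $\N(S)$ is odd, hence isomorphic to $\langle1\rangle\oplus\langle-1\rangle$. Then $D=-h+e_1$ in a suitable orthogonal basis, and the pair is of plane type.

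Conversely, quadric type gives $K^2=8$, and plane type with $w_1=1$ or $3$ gives the two listed cases. Suppose that $w_1\geq5$. Then $d\geq3$, so $S$ itself is as in Proposition \ref{P:mmp}(c). The fiber class is $\pm h\pm e_1$, so $\pm3\pm w_1=-2$ and $w_1=5$. Then $d=3$ and $\chi(O_S)=-2$, contrary to \eqref{E:star}.

\medskip
$\bullet$ $\rho=3$. Here $9-K^2=8d+2$. By Lemma \ref{L:small}, we must show that \eqref{E:pell} is soluble if and only if some $h\in\N(S)$ has $h^2=1$ and $K\cdot h=-3$.

If $d<0$, then \eqref{E:pell} has no solution, and there is no $h$ by \eqref{E:plane}. If $d=0$, then $(x,y)=(1,1)$ is a solution, and $h$ exists by Proposition \ref{P:vial}(ii). If $d=1$, then $(3,1)$ is a solution. In this case $K^2=-1$, so $K^\perp$ is even and unimodular, hence isomorphic to $U$. If $u,v$ is its standard isotropic basis, we can take $h=u+5v+3K$.

Let $d\geq2$. By Proposition \ref{P:mmp}, $S$ is a $\PP^1$-bundle blown up once. Let $f$ be the fiber class and $e$ the exceptional class. Choose $\sigma\in e^\perp$ with $\sigma\cdot f=1$. After adding a multiple of $f$, we have $\sigma^2\in\{0,-1\}$. If $\sigma^2=-1$, replace $(\sigma,e)$ by $(\sigma+f-e,f-e)$. In both cases we obtain
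\[ \N(S)=(\Z\sigma+\Z f)\oplus\Z e= U\oplus\langle-1\rangle,\qquad \sigma^2=0,\quad K\cdot f=-2,\quad K\cdot e=-1 . \]
Since $K^2=7-8d$, this gives $K=-2\sigma+(2d-2)f+e$. For $h=y\sigma+bf+ce$, the two conditions on $h$ read
\[ 2b=(2d-2)y-c+3,\qquad 2yb-c^2=1 . \]
Eliminating $b$, we see that $h$ exists if and only if
\begin{equation}\label{E:conic}
(2d-2)y^2+3y-cy-c^2=1
\end{equation}
has an integer solution with $c$ odd. The parity condition can be dropped. Indeed, if $y$ is even then \eqref{E:conic} forces $c$ to be odd, and if $y$ is odd then the symmetry $c\mapsto-y-c$ changes the parity of $c$. Multiplying by $4$ and setting $x=2c+y$ turns \eqref{E:conic} into \eqref{E:pell}. Every solution of \eqref{E:pell} has $x\equiv y\pmod2$, so it comes from a solution of \eqref{E:conic}.

\medskip
$\bullet$ $\rho\geq4$. The listed conditions imply plane type, by Proposition \ref{P:large}. Conversely, assume plane type. Then $K^2\leq10-\rho$ by \eqref{E:plane}. Let $\Sigma$ be as in Proposition \ref{P:mmp}. If $S\neq\Sigma$, then $K$ has degree $-1$ on an exceptional curve, so it is primitive. If $S=\Sigma$, then $K$ is nef and $8d\leq10-\rho<8$. Thus $d=0$, all $w_i$ equal $1$, and $K$ is again primitive.
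\end{proof}

\begin{rmk}
If $\chi(O_S)>0$ and $\N(S)$ is unimodular, then $d\leq1$ by Proposition \ref{P:mmp}. The condition for $\rho=3$ then reads $K_S^2\in\{7,-1\}$. In general $d$ is unbounded. Let $C$ be a complex curve of even genus $g>0$, and blow up $n$ points of $C\times\PP^1$, so that $d=g$. A numerically exceptional collection of maximal length exists for $n\geq2$ and does not exist for $n=0$. For $n=1$ the answer depends on $g$. It is yes for $g=4$, where $(x,y)=(3,-1)$ solves \eqref{E:pell}. It is no for $g=2$, where \eqref{E:pell} reads $(3y+2)^2-x^2=8$.
\end{rmk}

\subsection{Consequence for geometrically rational surfaces}

\begin{thm}\label{T:rational}
A geometrically rational surface $S$ over a field $k$ has a numerically exceptional collection of maximal length if and only if it is obtained
\begin{enumerate}[(a)]
\item from $\PP^2$ or a Hirzebruch surface by blowing up $n\geq0$ rational points, or
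\item from a del Pezzo surface of degree $1$ and Picard rank $1$ by blowing up $n\geq2$ rational points.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\chi(O_S)=1$. Either side of the equivalence implies that $\N(S)$ is unimodular, so let $\Sigma$ be as in Proposition \ref{P:mmp}. Its canonical class is not nef.

If $\Sigma$ is a $\PP^1$-bundle, its base is a conic with a zero-cycle of degree $1$, so $\Sigma$ is a Hirzebruch surface. Otherwise $\N(\Sigma)=\Z h$ with $h$ ample and $h^2=1$. As $K_\Sigma$ is characteristic and $K_\Sigma^2\leq9$, we have $K_\Sigma=-3h$ or $-h$. If $K_\Sigma=-3h$, then $\Sigma$ is a Severi--Brauer surface with a line bundle of degree $1$, that is, $\PP^2$. Blow-ups of $\PP^2$ and of Hirzebruch surfaces at rational points satisfy Theorem \ref{T:main}(ii).

If $K_\Sigma=-h$ and $S$ is obtained by $n$ blow-ups, then $\rho=n+1$, $K_S^2=1-n$, and $K_S$ is primitive. So Theorem \ref{T:main}(ii) holds exactly when $n\geq2$.
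\end{proof}

\begin{rmk}
Over a perfect field, the surfaces in (b) are not rational \cite{isk}, and they have $d=1$. Vial's results are sometimes quoted without their rank one hypothesis; see \cite[Theorem 6.2.4]{ab} and \cite[Remark 2.13]{krah}. These surfaces show that it cannot be omitted. We do not know whether any of them has a genuine exceptional collection of maximal length.
\end{rmk}

\section{Exceptional bundles on a Dolgachev surface of Picard rank two}

\begin{thm}\label{T:example}
Let $k$ be a Hilbertian field of characteristic zero, for instance $\Q$. There is a surface $S$ over $k$, with a rational point and with $p_g=q=0$, $\rho=2$ and $K_S^2=0$, such that:
\begin{enumerate}[(i)]
\item $S$ has an exceptional collection of maximal length made of vector bundles of ranks $1,2,3,1$;
\item $S$ has no numerically exceptional collection of maximal length made of rank one objects;
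\item $S_{\bar k}$ has no numerically exceptional collection of maximal length.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:list}
Let $S$ be a surface, over any field, with an exceptional collection of maximal length. Then $(\N(S),K_S)$ is of quadric type, or of plane type with
\[ K_S=-3h+e_1+\dots+e_{\rho-1}\quad(\rho\geq1)\qquad\text{or}\qquad K_S=-3h+3e_1+e_2+\dots+e_{\rho-1}\quad(\rho\geq2). \]
All these pairs occur over $\Q$.
\end{cor}

\begin{proof}
The ranks in the collection have no common factor, so some member $E$ has rank invertible in $k$. The trace makes $H^\bullet(O_S)$ a direct summand of $\Ext^\bullet(E,E)=k$. Hence $\chi(O_S)=1$, and $d\leq1$ by Lemma \ref{L:necessary} and Proposition \ref{P:mmp}. Proposition \ref{P:normal} and \eqref{E:plane} now give the list.

Blowing up a rational point preserves $d$ and adds one object to an exceptional collection \cite{orlov}. So all the pairs are obtained from $\PP^2$, $\PP^1\times\PP^1$ and the surface of Theorem \ref{T:example}.
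\end{proof}

\subsection{A free quotient of a complete intersection}
Let $V=k^5$, with coordinates indexed by $\Z/5$, and let $\Gr=\Gr(2,V)$. We group the ten Pl\"ucker coordinates in pairs $u_j:=p_{j+1,j-1}$ and $v_j:=p_{j+2,j-2}$, for $j\in\Z/5$. The Pl\"ucker relations are
\begin{equation}\label{E:plucker}
u_jv_j+v_{j-1}v_{j+1}-u_{j-2}u_{j+2}=0 .
\end{equation}
Let $\mu_5$ act with weight $3i$ on the $i$-th coordinate of $V$, so that $u_j$ and $v_j$ have weight $j$. Let it act with weights $0$ and $-1$ on the coordinates $s,t$ of $\PP^1$. In $P:=\PP^1\times\Gr$, let $X$ be the zero scheme of the five forms
\[ \phi_j:=s(\alpha_ju_j+\beta_jv_j)+t(\gamma_ju_{j+1}+\delta_jv_{j+1}),\qquad j\in\Z/5 . \]
The form $\phi_j$ has weight $j$, so $X$ is $\mu_5$-invariant. The coefficients range over $\A^{20}$, and ``general'' refers to a dense open subset of $\A^{20}$.

Let $B_j:=\{su_j=sv_j=tu_{j+1}=tv_{j+1}=0\}$ be the base locus of the forms $\phi_j$. For $J\subset\Z/5$, let $P_J$ be the set of points that lie on $B_j$ exactly for $j\in J$.

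\begin{lem}\label{L:smooth}
The complement of $P_\emptyset$ has codimension at least $3$ in $P$. For general coefficients, $X$ is smooth of dimension $2$, the set $X\smallsetminus P_\emptyset$ is finite, and $\mu_5$ acts freely on $X$.
\end{lem}

\begin{proof}
We may work over $\bar k$. Put $G_J:=\{u_j=v_j=0\text{ for }j\in J\}\subset\Gr$. Hyperplane sections of $\Gr$ are integral, so $G_J$ has pure dimension $4$ if $|J|=1$.

We claim that $\dim G_J\leq4-|J|$ if $|J|\geq2$. Affine permutations of $\Z/5$ act on $\Gr$ and are transitive on subsets of each size, so it suffices to check one $J$ of each size. For $J=\{0,1\}$, the relations \eqref{E:plucker} become
\[ u_2u_3=u_3u_4=u_2v_2=u_4v_4=u_3v_3+v_2v_4=0 . \]
These define a union of planes and a quadric surface in $\PP^5$. Imposing $u_2=v_2=0$ leaves a union of lines. Imposing also $u_3=v_3=0$ leaves two points. This proves the claim.

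The definition of $B_j$ gives
\[ P_J\subset(\{s=0\}\times G_{J+1})\ \cup\ (\{t=0\}\times G_J)\ \cup\ (\PP^1\times G_{J\cup(J+1)}). \]
If $J$ is non-empty and proper, then $|J\cup(J+1)|>|J|$. So the third piece has dimension at most $4-|J|$ for $|J|\geq1$. The first two pieces satisfy the same bound for $|J|\geq2$, and have dimension $4$ for $|J|=1$. This gives the first assertion.

Passing through a point of $P_J$ imposes $5-|J|$ independent linear conditions on the coefficients. A general $X$ therefore misses $P_J$ for $|J|\geq2$, and meets $P_{\{j\}}$ in finitely many points, all with $st=0$. At a fixed point of $\mu_5$ we have $st=0$ and only one pair $(u_j,v_j)$ is non-zero, so $|J|=4$. Hence the action on $X$ is free.

By Bertini's theorem, $X$ is smooth of codimension $5$ along $P_\emptyset$. Consider the points of $X\cap P_{\{j\}}$ with $s=0$. They lie on the reduced fourfold $Z:=\{s=0\}\times G_{\{j+1\}}$. The four systems $\phi_i$, $i\neq j$, have no base point on $Z\cap P_{\{j\}}$. By Bertini's theorem their general members cut it transversally in finitely many smooth points $\xi$ of $Z$, and these points do not depend on $\phi_j$. Thus the four differentials $d\phi_i$ are independent on $T_\xi Z$, whereas $d\phi_j$ vanishes on $T_\xi Z$.

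Since $\xi\notin B_{j-1}$, the pair $(u_j,v_j)$ is non-zero at $\xi$. So $\partial\phi_j/\partial s=\alpha_ju_j+\beta_jv_j$ does not vanish at $\xi$ for general $\phi_j$, and all five differentials are independent. The points with $t=0$ are treated in the same way, using $\partial\phi_j/\partial t$ and $\xi\notin B_{j+1}$.
\end{proof}

For general coefficients we put $S:=X/\mu_5$.

\subsection{The exceptional collection}
Let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle on $\Gr$. The bundles
\[ A_0=O(-2)\boxtimes O(1),\qquad A_1=O(-1)\boxtimes\cU^\vee,\qquad A_2=O(-1)\boxtimes\cQ,\qquad A_3=O_P \]
are $\mu_5$-equivariant. Their restrictions to $X$ descend to bundles $E_0,E_1,E_2,E_3$ on $S$.

\begin{prop}\label{P:collection}
For general coefficients, $S$ is a surface with $p_g=q=0$, and $(E_0,E_1,E_2,E_3)$ is an exceptional collection.
\end{prop}

\begin{proof}
The Koszul resolution of $O_X$ has terms $(O(-i)\boxtimes O(-i))^{\oplus\binom5i}$ for $0\leq i\leq5$. Only the terms $i=0$ and $i=5$ have cohomology, and we get $h^0(O_X)=1$, $h^1(O_X)=0$ and $h^2(O_X)=4$. So $S$ is non-empty and geometrically connected, with $q=0$ and $\chi(O_S)=\frac15\chi(O_X)=1$. Hence $p_g=0$.

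By Bott's theorem \cite[\S4.1]{weyman}, the bundle $\Sigma^\lambda\cU^\vee\otimes\Sigma^\nu\cQ^\vee$ has no cohomology if the sequence $(\lambda,\nu)+(4,3,2,1,0)$ has a repeated entry. Writing $\End_0$ for traceless endomorphisms, we obtain the following table.
\[
\begin{array}{c|c|c}
\mathcal F&\text{sequence for }\mathcal F(-i)&\mathcal F(-i)\text{ is acyclic for}\\ \hline
\cU^\vee&(5-i,\,3-i,\,2,\,1,\,0)&1\leq i\leq5\\
\cQ&(4-i,\,3-i,\,2,\,1,\,-1)&1\leq i\leq5\\
\cQ^\vee(1)&(5-i,\,4-i,\,3,\,1,\,0)&1\leq i\leq5\\
\cU^\vee\otimes\cQ^\vee&(5-i,\,3-i,\,3,\,1,\,0)&i=0,2,3,4,5\\
\End_0\cU&(5-i,\,2-i,\,2,\,1,\,0)&0\leq i\leq5\\
\End_0\cQ&(4-i,\,3-i,\,3,\,1,\,-1)&0\leq i\leq5
\end{array}
\]
The cohomology of a bundle on $S$ is a direct summand of that of its pull-back to $X$. The last two rows and the Koszul resolution show that $\End_0E_1$ and $\End_0E_2$ are acyclic. Since $H^\bullet(O_S)=k$, each $E_i$ is exceptional.

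It remains to show that $A_b^\vee\otimes A_a$ is acyclic on $X$ for $b>a$. Since $\cU(1)\cong\cU^\vee$, five of these six bundles are
\begin{gather*}
A_1^\vee\otimes A_0\cong A_3^\vee\otimes A_1=O(-1)\boxtimes\cU^\vee,\qquad A_3^\vee\otimes A_2=O(-1)\boxtimes\cQ,\\
A_2^\vee\otimes A_0=O(-1)\boxtimes\cQ^\vee(1),\qquad A_2^\vee\otimes A_1=O\boxtimes(\cU^\vee\otimes\cQ^\vee).
\end{gather*}
For each of them, the table disposes of all Koszul terms but one. The remaining term has factor $O(-1)$ on $\PP^1$, so it is acyclic too.

The sixth bundle is $A_3^\vee\otimes A_0=O(-2)\boxtimes O(1)$. Here only the terms $i=1$ and $i=0$ have cohomology, and the map between them is
\[ (\phi_j)_j\colon\ H^1(\PP^1,O(-3))^{\oplus5}\longrightarrow H^1(\PP^1,O(-2))\otimes\textstyle\bigwedge^2V^\vee . \]
It sends the classes $s^{-2}t^{-1}$ and $s^{-1}t^{-2}$ of the $j$-th summand to $s^{-1}t^{-1}$ times $\alpha_ju_j+\beta_jv_j$ and $\gamma_ju_{j+1}+\delta_jv_{j+1}$ respectively. For general coefficients these ten linear forms are a basis of $\bigwedge^2V^\vee$. The map is then bijective, and $A_0$ is acyclic on $X$.
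\end{proof}

By adjunction, $\omega_X$ is the restriction of $O(3)\boxtimes O$. So $K_S=3L$ in $\N(S)$, where $L$ is the descent of $O(1)\boxtimes O$. We have $L^2=0$ and $L\cdot c_1(E_0)=\frac15\deg\Gr=1$. In particular $K_S^2=0$ and $\rho(S)\geq2$. The genus one fibration $X\to\PP^1$ has no multiple fiber, by the canonical bundle formula. So $S\to\PP^1/\mu_5$ has exactly two, both of multiplicity $5$.

\subsection{The Picard rank}

\begin{proof}[Proof of Theorem \ref{T:example}]
Let $T\subset\A^{20}$ be a dense open set over which Lemma \ref{L:smooth} and Proposition \ref{P:collection} hold and the surfaces $S_a$ form a smooth projective family. Let $\eta$ be its generic point. The incidence variety
\[ W:=\{(a,\xi)\in\A^{20}\times P_\emptyset:\ \xi\in X_a\} \]
is a vector bundle of rank $15$ over $P_\emptyset$. So $W$ is smooth and $k$-rational, and $\operatorname{Pic}W=\operatorname{Pic}P=\Z^2$. Its Picard group surjects onto that of its generic fiber over $\A^{20}$, which is $X_\eta$ minus a finite set. Therefore $\rho(S_\eta)\leq\rho(X_\eta)\leq2$, and $\rho(S_\eta)=2$.

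We now specialize. Since $p_g=0$, the group $H^2(S_{\bar a},\Q_\ell(1))$ is spanned by divisor classes for every geometric point $\bar a$ of $T$. This has two consequences. First, the monodromy group $\Gamma$ of the corresponding local system on $T$ is finite. Second, $\rho(S_a)$ is the dimension of the invariants of the absolute Galois group of $k(a)$, which acts through $\Gamma$.

The surface $X_\eta$ is geometrically integral, so the connected $\Gamma$-cover of $T$ stays irreducible after pull-back to $W|_T$. As $W$ is $k$-rational and $k$ is Hilbertian, there is a point $(a,\xi)\in W|_T(k)$ for which $\operatorname{Gal}(\bar k/k)$ surjects onto $\Gamma$. The surface $S:=S_a$ has a rational point, and $\rho(S)=\rho(S_\eta)=2$.

The collection of Proposition \ref{P:collection} has $4=\rho+2$ members, which proves (i). Since $K_S^2=0\neq10-\rho$, Theorem \ref{T:main} gives (ii). Finally, Noether's formula gives $\rho(S_{\bar k})=b_2=10$, and $K_S=3L$ is not primitive. So (iii) follows from Theorem \ref{T:main}, in agreement with \cite[Theorem 3.10]{vial}.
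\end{proof}

\appendix
\section{On characteristic vectors of unimodular lattices}

Throughout, $N$ is a unimodular lattice of signature $(1,\rho-1)$ and $K\in N$ is a characteristic vector. We begin with two results of Vial.

\begin{prop}[{\cite[Propositions A.3 and A.12, Corollary A.10]{vial}}]\label{P:vial}\
\begin{enumerate}[(i)]
\item If $D_1,\dots,D_{\rho+1}\in N$ satisfy \eqref{E:chain}, then $K^2=10-\rho$.
\item Suppose that $N$ is odd, that $K^2=10-\rho$, and that $K$ is primitive if $\rho\geq10$. Then $(N,K)$ is of plane type.
\end{enumerate}
\end{prop}

\begin{lem}\label{L:small}
If $\rho\leq2$ and $K^2=10-\rho$, then $(N,K)$ is of plane or quadric type. If $\rho=3$, then $N$ is odd, and $(N,K)$ is of plane type if and only if some $h\in N$ has $h^2=1$ and $K\cdot h=-3$.
\end{lem}

\begin{proof}
The case $\rho=1$ is clear. If $N=U$, then $K=2af+2bf'$, and $K^2=8$ gives $ab=1$. If $N=\langle1\rangle\oplus\langle-1\rangle$ and $K=(a,b)$, then $a^2-b^2=8$ gives $a=\pm3$. For $\rho=3$, the lattice is odd because its signature is not divisible by $8$. If $h^2=1$, then $h^\perp$ is negative definite and unimodular of rank $2$, hence isomorphic to $\langle-1\rangle^{\oplus2}$.
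\end{proof}

The next proposition extends Proposition \ref{P:vial}(ii) from an equality to an inequality.

\begin{prop}\label{P:large}
If $\rho\geq4$, $K$ is primitive and $K^2\leq10-\rho$, then $(N,K)$ is of plane type.
\end{prop}

\begin{proof}
Choose $x\in N$ with $K\cdot x=1$. Then $x^2$ is odd, so $N$ is odd. Write $K^2=10-\rho-8d$, with $d\geq0$ an integer. By Proposition \ref{P:vial}(ii) we may assume $d\geq1$, so that $n:=-K^2$ is positive.

By Gauss \cite[Art.~291]{gauss}, every positive integer congruent to $3$ modulo $8$ is a sum of three squares with no common factor, and these squares are necessarily odd. Write $8d+3=w_1^2+w_2^2+w_3^2$ in this way, and put $w_i=1$ for $i>3$. In $N':=\langle1\rangle\oplus\langle-1\rangle^{\oplus(\rho-1)}$, the vector $K':=-3h+\sum w_ie_i$ is primitive and characteristic, of norm $-n$. It suffices to find an isometry $N\to N'$ that takes $K$ to $K'$.

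The lattice $M:=K^\perp$ is even, of signature $(1,\rho-2)$, and $N=M+\Z x$. Since $N$ is unimodular, $M^\vee$ is the orthogonal projection of $N$. So $M^\vee/M$ is generated by $y:=x+K/n$, which has order $n$ because $K$ is primitive. Moreover
\[ y^2=x^2+\tfrac1n\equiv1+\tfrac1n\pmod{2\Z}. \]
The same holds for $M'$, $x'$, $y'$ defined from $(N',K')$. Thus $y\mapsto y'$ is an isomorphism of discriminant quadratic forms.

We now use Nikulin's theorem \cite[Corollary 1.9.4 and Theorem 1.14.2]{nikulin}. It applies to even indefinite lattices whose rank exceeds by at least $2$ the number of generators of the discriminant group. Such a lattice is determined by its signature and its discriminant form, and every automorphism of that form lifts to an isometry. Here the rank is at least $3$ and the group is cyclic. So there is an isometry $M\to M'$ taking $y$ to $y'$ modulo $M'$. Extend it over $\Q$ by $K\mapsto K'$. It takes $x=y-K/n$ into $x'+M'$, and therefore takes $N$ onto $N'$.
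\end{proof}

\end{document}
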